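# The structure of Lie ideals in C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lie ideal, not necessarily closed, in an arbitrary C\*-algebra $A$, and let $I$ be the two-sided ideal generated by $[A,L]$. We prove that $[A,I]=[A,[A,L]]\subseteq L$. The stronger descriptions asked for by Brešar–Kissin–Shulman and by Robert are shown to be false in general and true for closed Lie ideals. We also prove that the commutator ideal of every C\*-algebra is semiprime and that $[A,A]$ is a perfect Lie algebra. Finally, for every unital C\*-algebra we determine the algebra generated by inner derivations studied by T. and V. Shulman.

## 1. Introduction

Ideals are two-sided linear subspaces and need not be closed. The symbols $[U,V]$ and $UV$ denote linear spans. A *Lie ideal* of an algebra $A$, or more generally a *Lie submodule* of an $A$-bimodule, is a subspace $L$ with $[A,L]\subseteq L$.

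Since Herstein's theorem on simple rings [He1], the basic problem has been to describe Lie ideals in terms of ideals. Following Brešar, Kissin and Shulman [BKS], a Lie ideal $L$ is

- *related to* an ideal $I$ if $[A,I]\subseteq L$ and $[A,L]\subseteq I$;
- *embraced by* $I$ if $[A,I]\subseteq L$ and $[A,L]\subseteq[A,I]$;
- *commutator equivalent to* $I$ if $[A,L]=[A,I]$.

Each condition implies the preceding one. It was asked in [BKS, p. 74] whether every Lie ideal of a C\*-algebra is embraced by an ideal. Robert [Ro, Question 1.12] asked the same for commutator equivalence. Thiel [Th] records both problems as open.

**Previous results.** Commutator equivalence holds for von Neumann algebras [BKS] and for unital properly infinite C\*-algebras [Th]. Every Lie ideal is related to an ideal when $A$ is a matrix algebra over a unital C\*-algebra [Ma], and more generally when there is a unital \*-homomorphism $M_2\oplus M_3\to A$ [Th]. For general C\*-algebras the known description holds only up to closure: $\overline{[A,L]}=\overline{[A,I]}$ for some ideal $I$ [BKS, Theorem 5.27].

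We decide all three conditions.

**Theorem A.** *Let $A$ be a C\*-algebra, $X$ any $A$-bimodule (with no topology), $L\subseteq X$ a Lie submodule, and $I$ the sub-bimodule generated by $[A,L]$. Then*
$$[A,I]=[A,[A,L]].$$
*In particular, every Lie ideal of every C\*-algebra is related to an ideal. If $A$ is unital and has no characters, this ideal is unique.*

The case without characters answers a question in [Th, §2].

**Theorem B.**

1. *There is a separable, unital, subhomogeneous C\*-algebra without characters that has a Lie ideal embraced by no ideal.*
2. *Every closed Lie ideal of a C\*-algebra is commutator equivalent to a closed ideal.*

Part (1) solves both problems above in the negative. The next theorem is the main analytic step towards Theorem A. It answers questions of Gardella, Kitamura and Thiel [GKT2, §3] and of Gardella and Thiel [GT, Question 3.5].

**Theorem C.** *In every C\*-algebra $A$, the ideal $J$ generated by $[A,A]$ contains all roots of its positive elements, satisfies $J=J^2$, and is semiprime. Moreover, $[[A,A],[A,A]]=[A,A]$.*

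To study Lie submodules, T. and V. Shulman [SS] introduced, for unital $A$, the subalgebra $\mathcal T\subseteq A\otimes A^{op}$ generated by the elements $a\otimes1-1\otimes a$. They asked when it equals, or is dense in,
$$\mathcal N=\Big\{\sum a_i\otimes b_i:\ \sum a_ib_i=\sum b_ia_i=0\Big\}.$$
Among C\*-algebras, they proved equality in finite dimensions, density for $C(K)$, and partial results for the compact operators.

**Theorem D.** *For every unital C\*-algebra $A$, the quotient $\mathcal N/\mathcal T$ is isomorphic to the algebraic cyclic homology $HC_1(A)$. The closure of $\mathcal T$ in the projective tensor product $A\hat\otimes A^{op}$ consists of all tensors with $\sum a_ib_i=\sum b_ia_i=0$.*

**Method.** Section 2 reduces Theorem A to the vanishing of an alternating trilinear map. Sections 3 and 4 show that this map vanishes when one argument lies in $J$. They adapt two classical ideas: lacunary series as in Assouad's snowflake embedding, and Bony's paraproduct. Sections 5 and 6 treat general arguments by replacing them, modulo $J$, with commuting multipliers. Robert's further question, whether $[A,A]$ is spanned by square-zero elements, is neither used nor settled here.

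**Conventions.** Adjoining a unit changes none of the spaces in Theorems A, B(2) and C, so algebras and bimodules are assumed unital. Put $A^{(1)}=[A,A]$ and $A^{(n+1)}=[A^{(n)},A^{(n)}]$. We often use the identity
$$[xy,z]=[x,yz]+[y,zx]\tag{1}$$
and the following factorization in a C\*-algebra $A$ [Pe, 1.4.5]:

**(F)** If $xx^*\le s$ and $0<\theta<\frac12$, then $x=s^\theta r$ with $r\in\overline{sA}$ and $\|r\|\le\|s\|^{1/2-\theta}$.

## 2. The algebraic obstruction

In this section $A$ is any unital complex algebra, and $X,L,I$ are as in Theorem A. Fix $x\in L$ and write $da=[a,x]$. Define maps with values in $X/[A,[A,L]]$ by
$$\tau(a)=da,\qquad\gamma(a,b)=a\,db,\qquad\omega(a,b,c)=[a,b\,dc].$$
As $x$ varies, the elements $b\,dc$ span $I$. The inclusion $[A,[A,L]]\subseteq[A,I]$ is clear. So the equality in Theorem A says exactly that $\omega=0$ for every $x$.

Since $[a,db]\in[A,[A,L]]$, we have
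$$\gamma(a,b)+\gamma(b,a)=\tau(ab)=\tau(ba).\tag{2}$$

The map $\omega$ is alternating. It is antisymmetric in $b,c$ because $b\,dc+c\,db=d(bc)+[c,db]\in[A,L]$. It is antisymmetric in $a,b$ because, by (1),
$$[a,b\,dc]+[b,a\,dc]=[ab,dc]+[b,[a,dc]].$$
Expanding $\omega(c,a,b)=\omega(a,b,c)$ now gives
$$\omega(a,b,c)=\gamma(ab,c)-\gamma(a,bc)+\gamma(ca,b).\tag{3}$$

**Proposition 2.1.** *We have $\omega(a,\cdot,\cdot)=0$ for every $a$ in the ideal generated by $A^{(3)}$.*

*Proof.* By (3), $\omega(ab,c,e)-\omega(a,bc,e)+\omega(a,b,ce)-\omega(ea,b,c)=0$. Since $\omega$ is alternating, this reads
$$\omega(ab,c,e)+\omega(bc,a,e)+\omega(ce,a,b)+\omega(ea,c,b)=0.$$
Subtract the same identity with $a$ and $c$ interchanged. With
$$G(a,b;c,e)=\omega([a,b],c,e)+\omega([c,e],a,b),$$
the result is $G(a,b;c,e)=-G(a,e;b,c)$. Applying this three times gives $G=0$.

Hence $\sigma(p,[c,e])=\omega(p,c,e)$ is a well-defined antisymmetric bilinear map on $[A,A]$. For $p,q\in[A,A]$,
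$$\sigma(p,[c,q])=-\omega(q,c,p)=-\sigma(q,[c,p])=\sigma([c,p],q).$$
So every $\operatorname{ad}c$ is symmetric for $\sigma$. Then $\operatorname{ad}[c,e]=[\operatorname{ad}c,\operatorname{ad}e]$ is both symmetric and skew. It follows that $\sigma(A^{(2)},\cdot)=0$, that is, $\omega(A^{(2)},\cdot,\cdot)=0$.

Thus the set $\{a:[a,I]\subseteq[A,[A,L]]\}$ contains $A^{(2)}$, and by (1) it is a subalgebra. Finally, we use Herstein's observation that a subalgebra containing a Lie ideal $U$ contains the ideal generated by $[U,U]$. Indeed, that ideal is $A[U,U]$, and $a[u,v]=[au,v]-[a,v]u$. ∎

**Example.** Theorem A fails for general algebras. Let $A$ consist of the matrices $r=\left(\begin{smallmatrix}\lambda&v\\0&\mu\end{smallmatrix}\right)$ with $\lambda,\mu\in\mathbb C$ and $v\in\mathbb C^2$. Let $L\subseteq A\otimes A$ be the Lie submodule generated by $1\otimes1$. By the Poincaré–Birkhoff–Witt theorem, $L$ is spanned by the elements $(\operatorname{ad}r)^n(1\otimes1)$. So the functional $r\otimes r'\mapsto\det(v,v')$ kills $L$. If $p,q$ are independent and strictly upper triangular, then $p\otimes q=[e_{11},p\otimes q]$ lies in $[A,I]$ but not in $L$.

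## 3. Division by inner derivations

Let $A$ be a C\*-algebra and let $\mathbf a=(a_1,\dots,a_\ell)$ be commuting self-adjoint elements, scaled to have norm at most $1/4$. Put $D=C^*(1,\mathbf a)$, and give $\mathbb R^\ell$ the supremum norm.

For compact $K\subseteq\mathbb R^\ell$, let $A(K)$ be the spectral subspace of the action $\alpha_t=\operatorname{Ad}e^{it\cdot\mathbf a}$. Concretely, let $E$ be the spectral measure of $\mathbf a$ in a faithful representation. Then $y\in A(K)$ if and only if $E(U)yE(V)=0$ for all compact $U,V$ with $(U-V)\cap K=\emptyset$. We use the following standard facts (see [Pe, Chapter 8]).

- $A(K)$ is a closed $D$-bimodule, $A(K)^*=A(-K)$, and $A(K)A(K')\subseteq A(K+K')$.
- For $\psi(s)=\int\hat\psi(t)e^{it\cdot s}dt$ in $C_c^\infty$, the operator $\psi(\operatorname{ad}\mathbf a)=\int\hat\psi(t)\alpha_t\,dt$ has norm at most $\|\hat\psi\|_1$ and range in $A(\operatorname{supp}\psi)$. It acts on $A(K)$ as the scalar $\lambda$ if $\psi=\lambda$ near $K$.

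Fix $\psi$ equal to $1$ for $|s|\le1$ and to $0$ for $|s|\ge2$. Put
$$P_k=\psi(2^k\operatorname{ad}\mathbf a),\qquad\Delta_k=P_k-P_{k+1},\qquad K_k=\{2^{-k-1}\le|s|\le2^{1-k}\}.$$
The $P_k$ are uniformly bounded, $P_0=\mathrm{id}$, and $\Delta_kA\subseteq A(K_k)$. Scaling gives $\|P_k\operatorname{ad}a_\nu\|=O(2^{-k})$. In particular, $\operatorname{ad}a_\nu$ has norm $O(2^{-k})$ on $A(K_k)$. Define
$$Z^\varepsilon=\{z\in A:\|P_kz\|=O(2^{-\varepsilon k})\},\qquad Z_{\mathbf a}=\bigcup_{\varepsilon>0}Z^\varepsilon.$$
Then $[a_\nu,A]\subseteq Z^1$, and $z=\sum_{k\ge0}\Delta_kz$ for $z\in Z_{\mathbf a}$.

**Lemma 3.1.** *For $0<\varepsilon\le1$ there are finitely many $w_j\in D$ and $D$-bimodule maps $\Gamma_j:Z^\varepsilon\to Z^{\varepsilon/2}$ such that*
$$z=\sum_j[w_j,\Gamma_jz]\qquad(z\in Z^\varepsilon).$$
*Each $\Gamma_jz$ lies in the closed $D$-bimodule generated by $z$.*

*Proof.* The functions $e^{is_\nu}-1$ have no common zero on $K_0$. Choose $\theta_\nu\in C_c^\infty$ with $\sum_\nu(e^{is_\nu}-1)\theta_\nu(s)=1$ near $K_0$. Put
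$$u_{\nu,k}=e^{i2^ka_\nu},\qquad\Theta_{\nu,k}y=\big(\theta_\nu(2^k\operatorname{ad}\mathbf a)y\big)u_{\nu,k}^*.$$
The $\Theta_{\nu,k}$ are uniformly bounded, and $\sum_\nu\operatorname{ad}(u_{\nu,k})\Theta_{\nu,k}$ is the identity on $A(K_k)$.

Let $\kappa=\varepsilon/2$. For a large integer $q$ and each residue $r$ modulo $q$, put
$$w_{\nu,r}=\sum_{l\ge0,\ l\equiv r}2^{-\kappa l}u_{\nu,l}.$$
On $A(K_k)$ we have $\|\operatorname{ad}u_{\nu,l}\|\le\min(2,C2^{l-k})$. For $k\equiv r$ it follows that, on $A(K_k)$,
$$\|2^{\kappa k}\operatorname{ad}w_{\nu,r}-\operatorname{ad}u_{\nu,k}\|\le\sum_{n\ge1}\big(2\cdot2^{-\kappa qn}+C2^{-(1-\kappa)qn}\big).$$
So we can choose $q$, independently of $k$, such that
$$T_k=\sum_\nu2^{\kappa k}\operatorname{ad}(w_{\nu,r})\Theta_{\nu,k}\qquad(k\equiv r)$$
is within $1/2$ of the identity on $A(K_k)$. Invert it there by the Neumann series and set
$$\Gamma_{\nu,r}z=\sum_{k\equiv r}2^{\kappa k}\Theta_{\nu,k}T_k^{-1}\Delta_kz.$$
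The $k$-th term lies in $A(K_k)$ and has norm $O(2^{-\kappa k})$. Since $P_l$ kills $A(K_k)$ for $k\le l-3$, the sum lies in $Z^\kappa$. By construction, $\sum_{\nu,r}[w_{\nu,r},\Gamma_{\nu,r}z]=\sum_k\Delta_kz=z$.

All operators used are limits of polynomials in left and right multiplications by $D$. This gives the remaining assertions. ∎

Let $N$ be a closed ideal. Applying the lemma twice, and then using (1) and $N=N^2$, we obtain
$$Z_{\mathbf a}\cap N\subseteq[A,[A,N]]\subseteq[N,N].\tag{4}$$
In particular, $[A,N]=[A,[A,N]]$.

## 4. The commutator ideal

Let $J=[A,A]A$ be the ideal generated by the commutators of a C\*-algebra $A$. We use Section 3 with a single self-adjoint element $a$. Call $(x_k)_{k\ge0}$ an *$a$-sequence* if, for some $C\ge1$ and $0<\rho<1$,
$$\|x_k\|\le C\rho^k,\qquad x_k\in A\big(\{C^{-1}2^{-k}\le|s|\le C2^{-k}\}\big).$$
The sums of $a$-sequences are exactly the elements of $Z_a$, and $Z_a\subseteq J$ by (4).

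Let $\mathcal S$ be the set of finite sums of elements $\sum_kx_kx_k^*$, where $(x_k)$ is an $a$-sequence. The element $a$ may differ from one summand to another.

**Lemma 4.1.** *Let $(x_k)$ and $(y_k)$ be $a$-sequences.*

1. *$\sum x_ky_k\in J$.*
2. *If $(c_k)$ is bounded in $A$, then $\sum x_kc_k=z+\sum x_k'y_k'$, where $z\in Z_a$ and $(x_k'),(y_k')$ are $a$-sequences.*
3. *If $z=\sum x_k$, then $z+z^*\le S$ for some $S\in\mathcal S$.*

*Proof.* Take $C$ and $\rho$ valid for both sequences, and choose $q$ with $2^q\ge4C^2$.

(1) We may assume both sequences are supported on one residue class modulo $q$. Then
$$\Big(\sum x_k\Big)\Big(\sum y_k\Big)-\sum x_ky_k=\sum_k\Big(\sum_{l\ge k+q}(x_ky_l+x_ly_k)\Big).$$
By the product rule for spectral subspaces, the inner sums form an $a$-sequence. So the right side lies in $J$, as does the first product.

(2) Write
$$c_k=P_{k+q}c_k+\sum_{0\le j\le k-q}\Delta_jc_k+c_k',\qquad c_k'=\sum_{j\ge0,\ |j-k|<q}\Delta_jc_k.$$
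By the product rule, $(x_kP_{k+q}c_k)_k$ and $\big(\sum_{k\ge j+q}x_k\Delta_jc_k\big)_j$ are $a$-sequences. Take $x_k'=\rho^{-k/2}x_k$ and $y_k'=\rho^{k/2}c_k'$.

(3) Fix $k$ and put $\eta=2^{-k}/(4C)$. Let $(\phi_m)_{m\in\mathbb Z}$ be a continuous partition of unity with $\phi_m$ supported in $U_m=[(m-1)\eta,(m+1)\eta]$. Put
$$V_m=U_m+\{s:C^{-1}2^{-k}\le|s|\le C2^{-k}\}.$$
Then $\phi_m(a)x_k=E(U_m)\phi_m(a)x_kE(V_m)$. There is an integer $n$, depending only on $C$, such that within each residue class $r$ modulo $n$ the $U_m$ are pairwise disjoint, and so are the $V_m$.

Let $x_{k,r}=\sum_{m\equiv r}\phi_m(a)x_k$, with polar decomposition $v|x_{k,r}|$. Put $z_{k,r}=v|x_{k,r}|^{1/2}\in A$. By disjointness, $z_{k,r}=\sum_{m\equiv r}E(U_m)z_{k,r}E(V_m)$. Moreover,
$$U_m-V_m\subseteq\{(2C)^{-1}2^{-k}\le|s|\le2C2^{-k}\},\qquad\|z_{k,r}\|\le\|x_k\|^{1/2}.$$
So $(z_{k,r})_k$ and $(z_{k,r}^*)_k$ are $a$-sequences. Now sum over $k$ and $r$ the inequalities
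$$x_{k,r}+x_{k,r}^*\le|x_{k,r}|+|x_{k,r}^*|=z_{k,r}^*z_{k,r}+z_{k,r}z_{k,r}^*.\qquad∎$$

**Proposition 4.2.** *If $0\le x\in J$, then $x^t\in J$ for all $t>0$. Moreover, $J=J^2$.*

*Proof.* First we show that $S^{2/3}\in J$ for every $S\in\mathcal S$. Write $S=\sum x_kx_k^*$, where the sum runs over finitely many sequences. By (F), $x_k=S^{1/3}r_k$ with $(r_k)$ bounded in $\overline{SA}$. Cancelling $S^{1/3}$ on the right gives $S^{2/3}=\sum x_kr_k^*$. This lies in $J$ by parts (2) and (1) of Lemma 4.1.

Consequently, $0\le x\le S\in\mathcal S$ implies $x\in J$, because (F) gives $x=r^*S^{2/3}r$.

Conversely, every $x\in J$ is a finite sum of elements $zc$ with $z$ in some $Z_a$. Use parts (2) and (3) of Lemma 4.1, together with $x'y'+(x'y')^*\le x'x'^*+y'^*y'$. They give $x+x^*\le S$ for some $S\in\mathcal S$.

So the positive elements of $J$ are exactly the positive elements dominated by a member of $\mathcal S$. In particular, $J$ is hereditary. If $0\le x\le S$, then $x^{2/3}\le S^{2/3}\in J$, so $x^{2/3}\in J$. Iteration gives all positive powers.

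For arbitrary $y\in J$, (F) now gives $y=(yy^*)^{1/6}\cdot(yy^*)^{1/6}r\in J^2$. ∎

**Proposition 4.3.** *The ideal $P$ generated by $A^{(3)}$ equals $J$.*

*Proof.* Herstein [He2] proved that in a semiprime ring without $2$-torsion, a Lie ideal $U$ with $[U,U]$ central is itself central. So a semiprime complex algebra $R$ with $R^{(3)}=0$ is commutative.

Let $R$ be the free algebra on two generators $x,y$ subject to the identity $R^{(3)}=0$. By the above, $[x,y]$ lies in the prime radical of $R$ and is therefore nilpotent. Hence there is $n$ with $[a,b]^n\in P$ for all $a,b\in A$.

Let $J_t$ be the ideal generated by the elements $|[a,b]|^t$ with $a,b$ self-adjoint. Then $J\subseteq J_{1/2}$, and $J_t\subseteq P$ for $t\ge2n$.

We claim that $J_t^2\subseteq J_{3t/2}$; compare the calculus of powers of ideals in [GKT1]. Let $p,q\ge0$ and $y\in A$. The positive matrix
$$Y=\begin{pmatrix}p\\qy^*\end{pmatrix}\begin{pmatrix}p&yq\end{pmatrix}$$
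is dominated by a multiple of $\operatorname{diag}(p,q)^2$. By (F), $Y=r^*\operatorname{diag}(p,q)^{3/2}r$ for some $r\in M_2(A)$. So its entry $pyq$ lies in the ideal generated by $p^{3/2}$ and $q^{3/2}$. This proves the claim.

Since $J=J^2$, the inclusion $J\subseteq J_t$ implies $J\subseteq J_{3t/2}$. Hence $J\subseteq P$. ∎

**Proof of Theorem C.** Idempotent ideals of C\*-algebras are semiprime [GKT1], so Proposition 4.2 gives the assertions about $J$.

The set $\{x:[x,A]\subseteq A^{(2)}\}$ is a subalgebra by (1), and it contains $A^{(2)}$. By Herstein's observation and Proposition 4.3, it contains $J$. Using (4) with $N=A$, we get
$$[A,A]=[A,[A,A]]\subseteq[A,J]\subseteq A^{(2)}.\qquad∎$$

## 5. Commuting representatives

Let $B=C^*(1,a,b,c)$, where $a,b,c$ are self-adjoint contractions. In this section and the next, $J$ is the commutator ideal of $B$. Put $u_1=e^{ia}$, $u_2=e^{ib}$ and $u_3=e^{ic}$. The power series for $a=\arcsin(\operatorname{Im}u_1)$ gives $\|[z,a]\|\le C\|[z,u_1]\|$, and similarly for $b$ and $c$.

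Let $n_k=2^{7^k}$ and $\delta_k=1/n_{3k}$. Call a sequence *negligible* if its norms are $O(\delta_k^\varepsilon)$ for some $\varepsilon>0$. This notion is unchanged by shifting the index.

**Lemma 5.1.** *The closure $\bar J$ has an approximate unit of positive contractions $(g_k)_{k\ge1}$ with $g_{k+1}g_k=g_k$ and the following properties.*

1. *The sequences $[g_k,u_j]$ and $(1-g_k)[a,b]$, $(1-g_k)[b,c]$, $(1-g_k)[c,a]$ are negligible.*
2. *If $(x_k)$ is negligible and $(1-g_{k+2})x_k(1-g_{k+2})=0$, then $\sum x_k\in J$.*

*Proof.* Let $\Sigma=\{u_j^{\pm1}\}$, and let $y=\sum[v,v']^*[v,v']$, summed over $v,v'\in\Sigma\cup\{a,b,c\}$. For $m\in\mathbb Z^3$ write $u^m=u_1^{m_1}u_2^{m_2}u_3^{m_3}$ and $|m|=\sum|m_j|$. Put
$$h=\sum_m(1+|m|)^{-5}(u^m)^*yu^m.$$
Each difference $(u^m)^*yu^m-y$ telescopes into $|m|$ terms $[v,\xi]$ with $v\in\Sigma$ and $\|\xi\|\le\|y\|$. Since $\sum_m|m|(1+|m|)^{-5}<\infty$, we get
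$$h\in\mathbb Cy+\sum_{v\in\Sigma}[v,B]\subseteq J.$$

*A word estimate.* Suppose $\|\xi\|\le1$ and $\|h^{1/2}\xi\|\le n^{-6}$. Let $w$ be a word in $\Sigma$ of length at most $4n$, with exponent sums $m\in\mathbb Z^3$. We claim that
$$\|(w-u^m)\xi\|=O(1/n),\qquad\|h^{1/2}w\xi\|=O(1/n).\tag{5}$$
By the definition of $h$, we have $\|y^{1/2}u^{m'}\xi\|\le(1+|m'|)^{5/2}n^{-6}$. Now let $w$ have length at most $5n$, and sort its letters one at a time, starting from the right. This writes $w-u^m$ as a sum of at most $25n^2$ terms $w'[v,v']u^{m'}$, with $w'$ unitary, $v,v'\in\Sigma$ and $|m'|\le5n$. The first estimate follows, and so does $\|y^{1/2}w\xi\|=O(1/n)$ for all such words.

For $w$ of length at most $4n$, consider
$$\|h^{1/2}w\xi\|^2\le\sum_{m'}(1+|m'|)^{-5}\|y^{1/2}u^{m'}w\xi\|^2.$$
The terms with $|m'|\le n$ contribute $O(n^{-2})$ by what was just proved. The remaining weights sum to $O(n^{-2})$. This proves (5).

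*Averaging.* Let $e_k=\chi_k(h)$, where $\chi_k$ is continuous and nondecreasing, vanishes on $[0,n_k^{-12}/2]$, and equals $1$ on $[n_k^{-12},\infty)$. Put
$$G_k=n_k^{-3}\sum_{0\le m_1,m_2,m_3<n_k}u^me_k(u^m)^*.$$
Write $\approx$ for equality up to $O(1/n_{k-1})$. Apply (5) with $\xi=1-e_k$ and $n=n_k$.

The first estimate shows that conjugating $1-G_k$ by $u_j$ shifts the cube of indices by one step, up to an error $O(1/n_k)$. Hence $[G_k,u_j]\approx0$.

The second estimate gives $h^{1/2}(1-G_k)\approx0$. It also gives
$$\|e_{k-1}w(1-e_k)\|=O(n_{k-1}^6/n_k)=O(1/n_{k-1})$$
for words of length at most $4n_k$. Using this for $k$ and for $k+1$, we get
$$e_{k-1}(1-G_k)\approx0,\qquad G_k(1-e_{k+1})\approx0.$$

*Exact nesting.* Put $p=1-(1-e_{k-1})^{1/2}$ and $q=1-e_{k+1}^{1/2}$. These functions of $h$ satisfy
$$0\le p\le e_{k-1},\qquad0\le q\le1-e_{k+1},\qquad(1-p-q)^2=e_{k+1}-e_{k-1}.$$
So $pG_k\approx p$ and $qG_k\approx0$. Therefore
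$$G_k':=e_{k-1}+(1-p-q)G_k(1-p-q)\approx e_{k-1}+G_k-2p+p^2=G_k,$$
and $e_{k-1}\le G_k'\le e_{k+1}$.

Set $g_k=G_{3k}'\in\bar J$. Then $g_{k+1}g_k=g_k$, and property (1) holds because $y\le h$. The sequence is asymptotically central, and it is an approximate unit for the generators $[a,b],[b,c],[c,a]$ of the closed ideal $\bar J$. So it is an approximate unit for $\bar J$.

For property (2), write $x_k=g_{k+2}x_k+(1-g_{k+2})x_kg_{k+2}$. For any $\theta>0$ we have
$$g_{k+2}=e_{3k+8}g_{k+2}=h^\theta r_k,\qquad\|r_k\|\le(2n_{3k+8}^{12})^\theta.$$
For small $\theta$, the series $\sum\|r_k\|\|x_k\|$ converges. Then $\sum x_k\in h^\theta B+Bh^\theta$, which lies in $J$ by Proposition 4.2. ∎

Let $M$ be the multiplier algebra of $\bar J$. Since $J=J^2$, the space $J$ is an ideal of $M$. We use the same letters for elements of $B$ and their images in $M$. Put
$$V=\{m\in M:[m,c]\in J\}.$$

**Proposition 5.2.** *Let $\Omega$ be a bilinear map on $V\times V$. Suppose it vanishes whenever one argument lies in $J$, and whenever the arguments are commuting self-adjoint elements. Then $\Omega(a,b)=0$.*

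*Proof.* Put $g_k=0$ for $k\le0$, and define
$$f_k=g_k-g_{k-1},\qquad t_k=g_{k+1}-g_{k-2},\qquad s_k=(2t_k-t_k^2)^{1/2},\qquad H_k=\overline{t_kBt_k}.$$
Then $t_kf_k=f_k$, and $H_kH_l=0$ for $|k-l|\ge4$. A bounded sequence of elements of $H_k$, with $k$ in one residue class modulo $4$, therefore has a strictly convergent sum in $M$. By Lemma 5.1(2):

$(*)$ The sum of a negligible sequence $x_k\in H_kB+BH_k$ lies in $J$.

Put
$$a_k=s_kas_k\in H_k,\qquad b_k=f_k^{1/2}bf_k^{1/2}\in H_k.$$
For $z\ge0$ and $u$ unitary, $\|[z^{1/2},u]\|\le\|[z,u]\|^{1/2}$. So $s_k$ and $f_k^{1/2}$ commute with $a,b,c$ up to negligible errors. They also annihilate $g_{k-3}$. By Lemma 5.1(1), there is $\varepsilon>0$ such that
$$\|[a_k,b_k]\|,\ \|[a_k,c]\|,\ \|[b_k,c]\|=O(\eta_k^3),\qquad\text{where }\eta_k=\delta_k^\varepsilon.\tag{6}$$

*Step 1: localization.* By $(*)$,
$$b-\sum_kb_k=\sum_kf_k^{1/2}[f_k^{1/2},b]\in J.$$
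From now on, let $k$ run over one residue class modulo $4$, and put
$$a'=\sum a_k,\qquad b'=\sum b_k,\qquad t=\sum t_k,\qquad a''=(1-t)a(1-t).$$
By (6) and $(*)$, $a',b'\in V$. It suffices to prove $\Omega(a,b')=0$ for each of the four classes. By $(*)$,
$$a'+a''-a=\sum s_k[a,s_k]+(1-t)\sum[t_k,a]\in J.$$
Thus $a''\in V$. Also $a''b'=b'a''=0$, because $tf_k=f_k$. Hence $\Omega(a,b')=\Omega(a',b')$.

*Step 2: cutting the spectrum.* Choose a smooth real function $\phi$ supported in $[-\frac34,\frac34]$ with $\sum_{m\in\mathbb Z}\phi(s-m)^2=1$. For $i=0,1$, let $F_i$ equal $m$ on $[m-\frac34,m+\frac34]$ for every $m\equiv i\pmod2$, and interpolate linearly between these intervals. Then $F_i(0)=0$ and $|F_i(s)-s|\le1$. Define
$$\phi_{k,m}=\phi(a_k/\eta_k-m),\qquad a_{k,i}=\eta_kF_i(a_k/\eta_k),\qquad b_{k,i}=\sum_{m\equiv i}\phi_{k,m}b_k\phi_{k,m}.$$
The elements $a_{k,i},b_{k,i}\in H_k$ are self-adjoint and uniformly bounded. They commute, because $a_{k,i}\phi_{k,m}=\eta_km\,\phi_{k,m}$ for $m\equiv i$.

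Only $O(1/\eta_k)$ of the $\phi_{k,m}$ are nonzero. Fourier inversion gives $\|[\phi_{k,m},z]\|\le C\eta_k^{-1}\|[a_k,z]\|$. Together with (6), this shows that
$$a_k-a_{k,i},\qquad b_k-b_{k,0}-b_{k,1},\qquad[b_{k,i},c]$$
all have norm $O(\eta_k)$.

Put $a^{(i)}=\sum_ka_{k,i}$ and $b^{(i)}=\sum_kb_{k,i}$. For each $i$ these are commuting self-adjoint multipliers. By $(*)$ they lie in $V$, and both $a'-a^{(i)}$ and $b'-b^{(0)}-b^{(1)}$ lie in $J$. Therefore
$$\Omega(a',b')=\Omega(a^{(0)},b^{(0)})+\Omega(a^{(1)},b^{(1)})=0.\qquad∎$$

## 6. Proof of Theorem A

We must show that $\omega(a,b,c)=0$ for self-adjoint contractions $a,b,c\in A$. Define $B,J,M,V$ as in Section 5. By Propositions 2.1 and 4.3, $\omega$ vanishes when one argument lies in $J$. So (3) gives
$$\gamma(j,mm')=\gamma(jm,m')+\gamma(m'j,m)\tag{7}$$
for $j\in J$ and $m,m'\in B$.

**Extension to multipliers.** We extend $\gamma$ from $J\times B$ to $J\times M$, as in excision arguments for cyclic homology. For $m\in M$ and $x,y\in J$, put
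$$\varphi_m(x,y)=\gamma(x,ym)-\gamma(mx,y).$$
Two applications of (7) give $\varphi_m(xe,y)=\varphi_m(x,ey)$ for $e\in J$.

Suppose that $\sum x_iy_i=0$ with $x_i,y_i\in J$, and put $e=(\sum x_ix_i^*)^{1/6}\in J$. By (F), $x_i=e^2r_i$ with $r_i\in B$. Then $e^2\sum r_iy_i=0$, hence $e\sum r_iy_i=0$. It follows that
$$\sum\varphi_m(x_i,y_i)=\varphi_m\Big(e,\,e\sum r_iy_i\Big)=0.$$
Since $J=J^2$, the formula $\gamma(xy,m)=\varphi_m(x,y)$ therefore defines a bilinear map on $J\times M$. By (7), it agrees with the original map for $m\in B$.

Substituting $j=xy$ shows that (7) now holds for all $m,m'\in M$. Antisymmetrizing gives
$$\gamma(j,[m,m'])=\gamma([j,m],m')+\gamma([m',j],m).\tag{8}$$
Also, $\tau$ vanishes on $[M,J]=[J,J]$, by (1) and (2).

**The form $\Omega$.** Extend the linear map $\gamma(\cdot,c)$ arbitrarily from $J$ to $M$. For $x,y\in V$ set
$$\Omega(x,y)=\gamma([x,y],c)+\gamma([y,c],x)+\gamma([c,x],y)-\tau(x[y,c]).$$
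By (2) and (3),
$$2\omega(a,b,c)=\omega(a,b,c)-\omega(a,c,b)=\Omega(a,b).$$
It remains to verify the hypotheses of Proposition 5.2.

*Suppose $x\in J$.* By (8) and (2),
$$\Omega(x,y)=\gamma(x,[y,c])+\gamma([y,c],x)-\tau(x[y,c])=0.$$

*Suppose $y\in J$.* The same two identities give
$$\Omega(x,y)=\tau\big(y[c,x]-x[y,c]\big)=\tau\big([yc,x]+[xc,y]\big)=0.$$

*Suppose $x,y$ are self-adjoint and commute.* After scaling, apply Lemma 3.1 in $M$ to the pair $(x,y)$, with $\varepsilon=1$. Put $\xi_j=\Gamma_j[x,c]$ and $\zeta_j=\Gamma_j[y,c]$. Then
$$[x,c]=\sum[w_j,\xi_j],\qquad[y,c]=\sum[w_j,\zeta_j],\qquad[y,\xi_j]=[x,\zeta_j].$$
The last identity holds because $\Gamma_j$ is a $C^*(1,x,y)$-bimodule map. By (4), $\xi_j,\zeta_j\in[\bar J,\bar J]\subseteq J$.

The elements $w_j,x,y$ commute with each other, so (8) gives
$$\gamma([w_j,\zeta_j],x)=\gamma([x,\zeta_j],w_j)=\gamma([y,\xi_j],w_j)=\gamma([w_j,\xi_j],y).$$
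Summing over $j$ yields $\gamma([y,c],x)+\gamma([c,x],y)=0$. Finally, $x[y,c]=\sum[w_j,x\zeta_j]$ lies in $[M,J]$, where $\tau$ vanishes. So $\Omega(x,y)=0$.

Proposition 5.2 now gives $\omega(a,b,c)=0$. This proves $[A,I]=[A,[A,L]]$. For a Lie ideal $L$, it follows that $L$ is related to $I$.

**Uniqueness.** Let $A$ be unital without characters. Its commutator ideal is dense, so it equals $A$. Suppose $L$ is also related to $I'$. Then $I\subseteq I'$, and the bimodule $Y=I'/I$ satisfies $[A,[A,Y]]=0$.

The elements of $A$ commuting with $Y$ form a subalgebra, which contains $[A,A]$ by the Jacobi identity. By Herstein's observation and Proposition 4.3, this subalgebra is all of $A$. Hence $[A,A]Y=0$, and so $Y=0$. ∎

## 7. Proof of Theorem B

**(1)** Let $C=C[0,1]$, and let $(s_n,t_n)$ be a dense sequence in $[0,1]^2$. Let $B$ be the C\*-algebra of sequences $y=(y_n)$ in $M_2(\mathbb C)$ such that
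$$y_n-\operatorname{diag}(f(s_n),f(t_n))\to0$$
for some $f=f_y\in C$. It is separable, unital and subhomogeneous.

View the algebraic tensor product $C\otimes C$ as functions on the square. Let $Y$ be the set of $y\in B$ such that
$$2^ny_n-F(s_n,t_n)e_{12}\to0$$
for some $F=F_y\in C\otimes C$. Every tail of $(s_n,t_n)$ is dense, so the *symbol* $F_y$ is unique. The set $Y$ is an ideal of $B$, and $F_{byb'}=(f_b\otimes f_{b'})F_y$.

Put $z=(2^{-n}e_{12})\in Y$ and $a=(\operatorname{diag}(s_n,t_n))\in B$. Let $I_0$ be the ideal generated by $[B,z]$, and let $\mathfrak d$ be the kernel of the multiplication map $C\otimes C\to C$. Then:

- elements of $I_0$ have symbols in $\mathfrak d$;
- elements of $[B,I_0]$ have symbols in $\mathfrak d^2$;
- the symbol of $[a,z]$ is $s-t$.

We claim that $s-t\notin\mathfrak d^2$. Choose a prime ideal $\mathfrak p$ of $C$ disjoint from the multiplicative set of nonzero polynomials. The fraction field of $C/\mathfrak p$ contains $\mathbb C(t)$. In characteristic zero, $d/dt$ extends to a derivation $\partial$ of this field. The linear map $f\otimes g\mapsto(\partial\bar f)\bar g$ kills $\mathfrak d^2$ by the Leibniz rule, and it sends $s-t$ to $1$. This proves the claim. Hence
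$$[a,z]\notin[B,I_0].\tag{9}$$

Now let $A=M_2(B)$, which has no characters, and put
$$L=\mathbb C\operatorname{diag}(z,z)+M_2(I_0).$$
This is a Lie ideal, since $[A,L]\subseteq M_2(I_0)$. Every ideal of $A$ has the form $M_2(I_1)$. Suppose such an ideal embraces $L$.

Looking at off-diagonal entries in $[A,M_2(I_1)]\subseteq L$ gives $I_1\subseteq I_0$. Therefore
$$\operatorname{diag}([a,z],0)\in[A,L]\subseteq[A,M_2(I_0)].$$
Adding the diagonal entries gives $[a,z]\in[B,I_0]$, contradicting (9).

The same symbols show that $[B,[B,Y]]\ne[B,Y]$, which answers a question in [Th, §3].

**(2)** Let $L$ be a closed Lie ideal, and let $N$ be the closed ideal generated by $[A,L]$. By Theorem A and continuity, $[A,N]\subseteq L$. If $a$ is self-adjoint and $x\in L$, then $[a,x]\in Z_a\cap N$. So (4) gives
$$[A,L]\subseteq[A,[A,N]]\subseteq[A,L].$$
Since $[A,[A,N]]=[A,N]$, we conclude that $[A,L]=[A,N]$. ∎

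## 8. Proof of Theorem D

Take $X=A\otimes A$ with $a(p\otimes q)b=ap\otimes qb$, and write $da=a\otimes1-1\otimes a$. The Lie submodule generated by $1\otimes1$ is $L=\mathbb C(1\otimes1)+\mathcal T$, and $[A,L]=\mathcal T$.

The sub-bimodule $I$ is the kernel of multiplication. It is identified with $A\otimes(A/\mathbb C1)$ by $a\otimes b\mapsto a\,db$. Theorem A gives
$$\mathcal T=dA+[A,I].$$
Thus $\mathcal T$ is spanned by the elements $da$ and $ab\,dc-a\,d(bc)+ca\,db$. Consequently
$$I/\mathcal T\cong(A\otimes A)\big/\operatorname{span}\{a\otimes b+b\otimes a,\ \ ab\otimes c-a\otimes bc+ca\otimes b\}.$$
Under this isomorphism, $\mathcal N/\mathcal T$ is the kernel of $a\otimes b\mapsto[a,b]$. That kernel is the first homology of Connes' cyclic complex, namely $HC_1(A)$.

For the last assertion, let $\varphi$ be a bounded functional on $A\hat\otimes A^{op}$ that vanishes on $\mathcal T$. By the description of $\mathcal T$, the map $b\mapsto\big(a\mapsto\varphi(a\,db)\big)$ is a bounded derivation $A\to A^*$. Haagerup [Ha] proved that every such derivation is inner. So there is $\psi\in A^*$ with
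$$\varphi(a\otimes b)=\varphi(ab\otimes1)-\psi(ab)+\psi(ba).$$
Hence $\varphi$ vanishes on every tensor with $\sum a_ib_i=\sum b_ia_i=0$. These tensors form a closed subspace containing $\mathcal T$, and the Hahn–Banach theorem completes the proof. ∎

## References

- [BKS] M. Brešar, E. Kissin, V. S. Shulman, *Lie ideals: from pure algebra to C\*-algebras*, J. Reine Angew. Math. 623 (2008), 73–121.
- [GKT1] E. Gardella, K. Kitamura, H. Thiel, *Semiprime ideals in C\*-algebras*, arXiv:2311.17480.
- [GKT2] E. Gardella, K. Kitamura, H. Thiel, *Prime and semiprime Lie ideals in C\*-algebras*, arXiv:2506.11819.
- [GT] E. Gardella, H. Thiel, *Prime ideals in C\*-algebras and applications to Lie theory*, arXiv:2306.16510.
- [Ha] U. Haagerup, *All nuclear C\*-algebras are amenable*, Invent. Math. 74 (1983), 305–319.
- [He1] I. N. Herstein, *On the Lie and Jordan rings of a simple associative ring*, Amer. J. Math. 77 (1955), 279–285.
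- [He2] I. N. Herstein, *On the Lie structure of an associative ring*, J. Algebra 14 (1970), 561–571.
- [Ma] L. W. Marcoux, *On the closed Lie ideals of certain C\*-algebras*, Integral Equations Operator Theory 22 (1995), 463–475.
- [Pe] G. K. Pedersen, *C\*-algebras and their automorphism groups*, Academic Press, 1979.
- [Ro] L. Robert, *On the Lie ideals of C\*-algebras*, J. Operator Theory 75 (2016), 387–408.
- [SS] T. Shulman, V. Shulman, *On algebras generated by inner derivations*, arXiv:0801.4862.
- [Th] H. Thiel, *Lie ideals in properly infinite C\*-algebras*, Publ. Mat. 70 (2026), 525–548.
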